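\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3.25cm,right=3.25cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the slice formula\\ for Green currents on $\mathbb{C}\mathbb{P}^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an endomorphism of $\mathbb{C}\mathbb{P}^2$ with Green current $T$, whose equilibrium measure $\mu$ has distinct Lyapunov exponents and satisfies $\mu\ll T\wedge\omega_{\PP}$. Under continuity assumptions on the density, Dupont and Tapiero identified $\mu$ locally with a multiple of the slice $T\wedge dd^c|W|^2$, or of its restriction to the support of $\mu$. Here $W$ is a normal coordinate for the inverse branches. We give a short proof, made of one application of Fatou's lemma and one Taylor expansion. It yields the unrestricted formula for an arbitrary density and does not separate the resonant case.
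\end{abstract}

\section{Introduction}

Throughout this note, $f$ is a holomorphic endomorphism of $\PP$ of degree $d\geq 2$ and $\omega$ is the Fubini--Study form of mass one. We write $T=\lim_n d^{-n}(f^n)^*\omega$ for the Green current, $\sigma_T=T\wedge\omega$ for its trace, $\mu=T\wedge T$ for the equilibrium measure and $J$ for the support of $\mu$. Background on these objects can be found in \cite{DS}.

The Lyapunov exponents $\lambda_1\geq\lambda_2$ of $\mu$ are at least $\frac12\log d$, by Briend--Duval \cite{BrDu}. The works of Berteloot, Dupont and Loeb \cite{BL,BeDu,Dup} show that both exponents take this value exactly when $\mu\ll\omega\wedge\omega$, and that this happens exactly for Latt\`es maps. Absolute continuity with respect to $\sigma_T$ constrains the smaller exponent.

\begin{thm}[Dujardin {\cite[Theorem 3.6]{Duj}}]\label{thm:Duj}
The condition $\mu\ll\sigma_T$ implies $\lambda_2=\frac12\log d$.
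\end{thm}

Examples are the maps which preserve a pencil of lines and act on its base by a Latt\`es map. For them, a formula of Dupont--Taflin \cite{DTaf} shows that, away from finitely many lines, $\mu$ is locally a \emph{slice} $T\wedge dd^c|W|^2$, where $W$ is a holomorphic submersion. Tapiero \cite{Tap1} used formulas of this kind to construct invariant foliations.

Dupont and Tapiero obtained a slice formula without any invariant pencil. Let $\hmu$ be the lift of $\mu$ to the space of full orbits $\hx=(x_n)_{n\in\mathbb Z}$. When $\lambda_1>\lambda_2$, the inverse branches along almost every $\hx$ have normal coordinates $(Z_{\hx},W_{\hx})$ on a ball $B_{\hx}=B(x_0,\eta_\eps(\hx))$, see Section \ref{sec:normal}. The coordinate $W_{\hx}$ is the one attached to $\lambda_2$.

\begin{thm}[Dupont--Tapiero {\cite[Theorem 1.2]{DT}}]\label{thm:DT}
Suppose that $\lambda_1>\lambda_2$ and that $\mu=\psi\mathbf 1_J\,\sigma_T$, with $\psi$ measurable on $\PP$. For $\hmu$-almost every $\hx$, the following holds on a ball centered at $x_0$, with a constant $C_{\hx}>0$.
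\begin{enumerate}
\item If $\psi|_J$ is continuous, then $\mu=C_{\hx}\,(T\wedge dd^c|W_{\hx}|^2)|_J$.
\item If $J$ has an open neighborhood $V$ such that $\psi|_V$ is continuous and $\mu=\psi\mathbf 1_V\,\sigma_T$, then $\mu=C_{\hx}\,T\wedge dd^c|W_{\hx}|^2$.
\end{enumerate}
\end{thm}

Our aim is a short proof of this theorem. The argument never uses the continuity of $\psi$, so it establishes the following statement.

\begin{thm}\label{thm:main}
Suppose that $\mu\ll\sigma_T$ and $\lambda_1>\lambda_2$. Then for $\hmu$-almost every $\hx$ there exists $C_{\hx}>0$ such that
\begin{equation}\label{eq:main}
\mu=C_{\hx}\ T\wedge dd^c|W_{\hx}|^2\quad\text{on } B_{\hx}.
\end{equation}
\end{thm}

The second item of Theorem \ref{thm:DT} is a special case, and the first one follows by restricting \eqref{eq:main} to $J$. In particular, the answer to \cite[Question 1.3]{DT}, which asks whether this restriction can be dropped, is positive.

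The proof has two independent steps. Both concern the forms $d^n(f^{-n}_{\hx})^*\Omega$, where $f^{-n}_{\hx}$ is the inverse branch along $\hx$ and $\Omega$ is a smooth $(1,1)$-form on $\PP$. If $\mu\ll\sigma_T$, their products with $T$ come arbitrarily close to $\mu$ in total variation (Proposition \ref{prop:approx}). If $\lambda_1>\lambda_2$, they are asymptotic to multiples of $dd^c|W_{\hx}|^2$ (Proposition \ref{prop:forms}). Hence $\mu$ lies in the closure of the linear span of $T\wedge dd^c|W_{\hx}|^2$, and this span is closed. The first step also gives Theorem \ref{thm:Duj}.

Let us compare with earlier work. The idea of pulling back $\mu=\psi\sigma_T$ by $f^{-n}_{\hx}$, so that the gap $\lambda_1>\lambda_2$ removes the terms containing $dZ_{\hx}$, is due to Dupont--Tapiero. They then make each factor of the remaining term converge. This requires recurrence to a set where the charts are controlled, upper and lower bounds for $\psi\circ f^{-n}_{\hx}$ and for the multipliers, a comparison of null sets by Lebesgue differentiation, the positivity of the slice, several extractions, and a second computation for resonant exponents. Here we smooth the density first and only estimate the distance from $\mu$ to the multiples of the slice. The scalar factors need not converge, or even be bounded, and all these steps disappear. The ingredients of our first step are classical: approximation in $L^1$ is the usual way to prove differentiation theorems, and summation over disjoint inverse branches is used for instance in \cite{BrDu}.

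More recently, Tapiero \cite{Tap2} proved the converse of Theorem \ref{thm:Duj}. When $\lambda_1>\lambda_2=\frac12\log d$, his Theorem 1.2 identifies the conditional measures of $\hmu$ along an unstable partition with normalized slices. Together with Theorem \ref{thm:Duj}, this is already a form of \eqref{eq:main} without continuity assumption, so the novelty claimed here lies in the proof. His method relies on Pesin boxes, a patching theorem for the forms $dW_{\hx}$, the positivity of slices, measurable partitions and entropy formulas. We use none of these tools, and we do not recover his converse.

\section{Classical results}

\subsection{Inverse branches and Lyapunov exponents}

Balls of $\PP$ are open balls for the Fubini--Study distance. We denote by $\|m\|_D$ the total variation of a real measure $m$ on a Borel set $D$. Since $T$ is positive of mass one, every continuous real $(1,1)$-form $\theta$ satisfies
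\begin{equation}\label{eq:mass}
-M\omega\leq\theta\leq M\omega \ \text{ on } D\quad\Longrightarrow\quad \|T\wedge\theta\|_D\leq M .
\end{equation}
An \emph{inverse branch} of $f^n$ on a ball $D$ is a holomorphic map $g:D\to\PP$ such that $f^n\circ g=\mathrm{Id}$. It is a biholomorphism onto an open set, and the relations $f^*T=d\,T$ and $f^*\mu=d^2\mu$ give
\begin{equation}\label{eq:inv}
g^*T=d^{-n}\,T\quad\text{and}\quad g^*\mu=d^{-2n}\mu\quad\text{on } D.
\end{equation}
Distinct inverse branches of $f^n$ on $D$ have disjoint images. Indeed, $g(p)=g'(p')$ forces $p=p'$. As $f^n$ is injective on the open set $g(D)$, we get $g=g'$ near $p$, hence on $D$. In particular there are at most $d^{2n}$ such branches.

A full orbit is a sequence $\hx=(x_n)_{n\in\mathbb Z}$ with $f(x_n)=x_{n+1}$, and we set $\hx_{-n}=(x_{j-n})_{j\in\mathbb Z}$. The measure $\hmu$ is the shift-invariant probability measure on full orbits under which every $x_n$ has law $\mu$. Thus $x_0\in J$ almost surely. Below, the constants in $O(\cdot)$ may depend on $\hx$ and $\eps$, but never on $n$.

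\begin{thm}[Briend--Duval \cite{BrDu}]\label{thm:BD}
We have $\lambda_2\geq\frac12\log d$. Moreover, for every small $\eps>0$ and $\hmu$-almost every $\hx$, there is a ball $B_{\hx}=B(x_0,\eta_\eps(\hx))$, with $0<\eta_\eps(\hx)\leq1$, on which every $f^n$ has an inverse branch $f^{-n}_{\hx}$ sending $x_0$ to $x_{-n}$, and
\begin{equation}\label{eq:lip}
\mathrm{Lip}(f^{-n}_{\hx})=O(e^{-n(\lambda_2-\eps)}).
\end{equation}
\end{thm}

\subsection{Normal forms}\label{sec:normal}

The function $W_{\hx}$ in Theorems \ref{thm:DT} and \ref{thm:main} is defined by the normal form theorem of Berteloot--Dupont--Molino \cite[Proposition 4.3]{BDM}, see also Jonsson--Varolin \cite{JV}. We recall the part that we need, in the formulation of \cite[Theorem 2.1]{DR}, which is also that of \cite{DT}. It involves no absolute continuity assumption.

\begin{thm}\label{thm:normal}
Suppose that $\lambda_1>\lambda_2$ and let $\eps>0$ be small. On a shift-invariant set $\Lambda_\eps$ of full $\hmu$-measure, one can choose the radii of Theorem \ref{thm:BD} and holomorphic maps $\xi_{\hx}=(Z_{\hx},W_{\hx})$ from $B_{\hx}$ to the unit bidisc so that:
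\begin{enumerate}
\item $\eta_\eps(\hx_{-n})\geq e^{-n\eps}\eta_\eps(\hx)$ for every $n\geq0$;
\item $\xi_{\hx}(x_0)=0$ and $|\xi_{\hx}(p)-\xi_{\hx}(q)|\geq\frac12\,\mathrm{dist}(p,q)$ for all $p,q\in B_{\hx}$;
\item for $n$ large enough, $f^{-n}_{\hx}(B_{\hx})\subset B_{\hx_{-n}}$ and
$$\xi_{\hx_{-n}}\circ f^{-n}_{\hx}=(\alpha_nZ_{\hx}+\gamma_nW_{\hx}^k\,,\ \beta_nW_{\hx}),$$
where $k\geq2$ is an integer and the complex numbers $\alpha_n,\beta_n,\gamma_n$, which depend on $\hx$, satisfy $|\alpha_n|+|\gamma_n|=O(e^{-n(\lambda_1-\eps)})$ and $|\beta_n|\leq e^{-n(\lambda_2-\eps)}$.
\end{enumerate}
\end{thm}

The coefficient $\gamma_n$ vanishes unless $\lambda_1=k\lambda_2$, but this will play no role. As in \cite{DT}, the parameter $\eps$ is taken small with respect to the exponents. The condition we use is
\begin{equation}\label{eq:eps}
5\eps<\min\{\lambda_2,\ \lambda_1-\lambda_2\}.
\end{equation}

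\section{Approximation of $\mu$}

\subsection{Averaging over inverse branches}

\begin{prop}\label{prop:approx}
Suppose that $\mu\ll\sigma_T$. Then $\hmu$-almost every $\hx$ has the following property. For every ball $D\Subset B_{\hx}$ and every $\delta>0$, there is a smooth real $(1,1)$-form $\Omega$ on $\PP$ such that
$$\big\|\mu-T\wedge d^n(f^{-n}_{\hx})^*\Omega\big\|_D<\delta\quad\text{for infinitely many } n.$$
\end{prop}

\begin{proof}
After enlarging $D$ inside $B_{\hx}$, we may assume that it contains $x_0$, that its radius is rational and that its center lies in a fixed countable dense set. There are countably many such balls. So it suffices to fix $D$ and to prove the property for almost every $\hx$ satisfying $x_0\in D\subset B_{\hx}$.

Write $\mu=\psi\sigma_T$ with $\psi\in L^1(\sigma_T)$. Let $\chi$ be a smooth real function on $\PP$ and let $\rho:=|\psi-\chi|\,\sigma_T$. By \eqref{eq:inv}, every inverse branch $g$ of $f^n$ on $D$ satisfies
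\begin{equation}\label{eq:error}
\big\|\mu-T\wedge d^ng^*(\chi\omega)\big\|_D=\big\|d^{2n}g^*(\mu-\chi\sigma_T)\big\|_D=d^{2n}\rho(g(D)).
\end{equation}
Summing over all these branches, we set $\varphi_n:=\sum_g d^{2n}\rho(g(D))\,\mathbf 1_{g(D)}$. The sets $g(D)$ are disjoint and have $\mu$-measure at most $d^{-2n}$, so $\int\varphi_n\,\mathrm d\mu\leq\rho(\PP)$. Since $x_{-n}$ has law $\mu$, Fatou's lemma shows that $F_\chi(\hx):=\liminf_n\varphi_n(x_{-n})$ satisfies
$$\int F_\chi\,\mathrm d\hmu\leq\rho(\PP)=\|\psi-\chi\|_{L^1(\sigma_T)}.$$
Choose smooth functions $\chi_j$ tending to $\psi$ in $L^1(\sigma_T)$. The nonnegative function $\inf_jF_{\chi_j}$ has zero integral, hence vanishes almost everywhere. Finally, when $x_0\in D\subset B_{\hx}$, the point $x_{-n}$ lies in $f^{-n}_{\hx}(D)$, so $\varphi_n(x_{-n})$ is the quantity \eqref{eq:error} for $g=f^{-n}_{\hx}$. We can therefore take $\Omega=\chi_j\,\omega$, for any $j$ such that $F_{\chi_j}(\hx)<\delta$.
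\end{proof}

\subsection{Application: Dujardin's theorem}

Suppose that $\mu\ll\sigma_T$ and $\lambda_2>\frac12\log d$, and take $\eps<\lambda_2-\frac12\log d$. By \eqref{eq:lip}, the forms $d^n(f^{-n}_{\hx})^*\Omega$ tend uniformly to $0$ for every smooth $\Omega$. Proposition \ref{prop:approx} and \eqref{eq:mass} then give $\mu(B_{\hx})=0$ for almost every $\hx$, which contradicts $x_0\in J$. Since $\lambda_2\geq\frac12\log d$, this proves Theorem \ref{thm:Duj}.\qed

\section{Estimates on pull-backs of smooth forms}

\begin{prop}\label{prop:forms}
Suppose that $\lambda_1>\lambda_2$. Let $\hx\in\Lambda_\eps$ and let $\Omega$ be a smooth real $(1,1)$-form on $\PP$. There exist real numbers $c_n$ such that
$$d^n(f^{-n}_{\hx})^*\Omega-c_n\,dd^c|W_{\hx}|^2\longrightarrow0\quad\text{uniformly on every ball } D\Subset B_{\hx}.$$
\end{prop}

\begin{proof}
We write $g_n:=f^{-n}_{\hx}$ and $W:=W_{\hx}$, and we set
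$$t_n:=e^{-n(\lambda_2-\eps)},\qquad s_n:=e^{-n(\lambda_1-\eps)}+e^{2n\eps}t_n^2 .$$
From \eqref{eq:eps} and $d\leq e^{2\lambda_2}$ we get $t_n^2\leq s_n\leq2t_n$ and
\begin{equation}\label{eq:rate}
d^n\,t_ns_n\leq e^{-n(\lambda_1-\lambda_2-2\eps)}+e^{-n(\lambda_2-5\eps)}\longrightarrow0 .
\end{equation}

We work in an affine chart centered at $x_{-n}$, obtained from the standard one by a unitary transformation. On the unit ball of this chart, the Euclidean and Fubini--Study metrics are comparable and the coefficients of $\Omega$ are bounded in $C^1$ norm, uniformly in $n$. For large $n$, \eqref{eq:lip} allows us to view $g_n$ as a map $B_{\hx}\to\mathbb C^2$, with $g_n=O(t_n)$ and $dg_n=O(t_n)$.

Let $L_n$ be the differential of $\xi_{\hx_{-n}}$ at the origin. The second item of Theorem \ref{thm:normal} gives $\|L_n^{-1}\|=O(1)$. By the first item, $\xi_{\hx_{-n}}$ is defined on the Euclidean ball of radius $2ae^{-n\eps}$ about the origin, for some $a>0$ independent of $n$. As it takes values in the unit bidisc, Cauchy's estimates yield
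$$\xi_{\hx_{-n}}(y)=L_n\,y+O(e^{2n\eps}|y|^2)\quad\text{for } |y|\leq ae^{-n\eps}.$$
Since $t_n=o(e^{-n\eps})$, we may substitute $y=g_n$ for large $n$. The third item of Theorem \ref{thm:normal} then gives $L_n\,g_n=(0,\beta_nW)+O(s_n)$, hence
$$g_n=W\,v_n+O(s_n)\ \text{ on } B_{\hx},\qquad\text{where } v_n:=L_n^{-1}(0,\beta_n)=O(t_n).$$
The error term is holomorphic, so $dg_n=v_n\,dW+O(s_n)$ on $D$, again by Cauchy's estimates.

Let $\Omega_n$ be the form with constant coefficients which equals $\Omega$ at the origin of the chart. We have $\Omega-\Omega_n=O(t_n)$ on $g_n(B_{\hx})$. Therefore, on $D$,
$$g_n^*\Omega=g_n^*\Omega_n+O(t_n^3)=(W\,v_n)^*\Omega_n+O(t_ns_n).$$
The pull-back of $\Omega_n$ by the linear map $w\mapsto w\,v_n$ is a constant real $(1,1)$-form on $\mathbb C$, so it equals $b_n\,dd^c|w|^2$ for some $b_n\in\mathbb R$. Thus $(W\,v_n)^*\Omega_n=b_n\,dd^c|W|^2$. We multiply by $d^n$ and conclude by \eqref{eq:rate}, with $c_n:=d^nb_n$.
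\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Almost every $\hx$ belongs to $\Lambda_\eps$, satisfies $x_0\in J$ and has the property of Proposition \ref{prop:approx}. Fix such an orbit. Let $\nu:=T\wedge dd^c|W_{\hx}|^2$, and let $D:=B(x_0,r)$ with $0<r<\eta_\eps(\hx)$.

Given $\delta>0$, take the form $\Omega$ of Proposition \ref{prop:approx}, then the numbers $c_n$ of Proposition \ref{prop:forms}. We have
$$\|\mu-c_n\nu\|_D\leq\big\|\mu-T\wedge d^n(f^{-n}_{\hx})^*\Omega\big\|_D+\big\|T\wedge\big(d^n(f^{-n}_{\hx})^*\Omega-c_n\,dd^c|W_{\hx}|^2\big)\big\|_D .$$
The first term is smaller than $\delta$ for infinitely many $n$, and the second one tends to $0$ by \eqref{eq:mass}. Hence, in the normed space of finite real measures on $D$, the measure $\mu$ lies in the closure of $\mathbb R\nu$. This subspace has dimension at most one, so it is closed, and $\mu=C\nu$ on $D$ for some $C\in\mathbb R$.

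Since $x_0\in J$, we have $\mu(D)>0$. It follows that $\nu(D)>0$ and $C=\mu(D)/\nu(D)>0$. Restricting the equality to smaller balls centered at $x_0$ shows that $C$ does not depend on $r$. We obtain \eqref{eq:main} by letting $r$ tend to $\eta_\eps(\hx)$.\qed

\end{document}
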